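\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bG}{{\partial\Gamma}}
\newcommand{\dbG}{{\partial^{2}\Gamma}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Av}{\operatorname*{Av}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Leb}{\lambda_{\bbR}}
\newcommand{\PSnu}{{\nu^{\operatorname{PS}}}}
\newcommand{\BMSm}{{m^{\operatorname{BMS}}}}
\newcommand{\Gp}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\setdef}[2]{\left\{{#1}\ :\ {#2}\right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\begin{document}

\title[Double ergodicity by averaging over balls]
{Double ergodicity for hyperbolic groups\\ by averaging over balls}
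\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a non-elementary hyperbolic group with an invariant
quasi-convex hyperbolic metric, and let $\nu$ be a Patterson--Sullivan measure
on $\bG$. We give a short proof of the theorem of Bader and Furman that $\Gamma$
acts ergodically on $(\dbG,\nu\times\nu)$, and of its refinements, relative
(SAT) and metric ergodicity. The ergodicity proofs use no flow, no ergodic or
recurrence theorem and no differentiation theorem. They rest on one estimate:
the average of the translates of $\nu$ over a ball in $\Gamma$ is comparable to
$\nu$.
\end{abstract}

\maketitle

\section{Introduction and Statement of the main results}

For a closed negatively curved manifold, the geodesic flow is ergodic for the
measure of maximal entropy, and this amounts to ergodicity of the fundamental
group on pairs of points at infinity. The second statement makes sense for
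hyperbolic groups, where no geodesic flow is given. Bader and Furman \cite{BF}
proved it in the following generality by building a measurable substitute for
the flow. In this paper we prove it by working on the boundary alone.

\begin{setup}[Coarse-geometric framework]\label{setup}\hfill{}\\
A non-elementary hyperbolic group $\Gamma$ acts properly, cocompactly and
isometrically on a proper Gromov hyperbolic space $(M,d)$. The space $M$ is
\textbf{quasi-convex}: distinct points of $M\sqcup\partial M$ are joined by
almost-geodesics, that is, by maps $p$ from an interval to $M$ with
$d(p(s),p(t))=|s-t|+O(1)$, the error being uniform. We fix $o\in M$, identify
$\partial M$ with $\bG$, and put
\[
	|g|:=d(o,go),\qquad B_n:=\setdef{g\in\Gamma}{|g|\le n},\qquad
	\delta:=\lim_{n\to\infty}\frac1n\log\#B_n\in(0,\infty).
\]
\end{setup}

Word metrics, Green metrics and convex cocompact actions on
$\operatorname{CAT}(-1)$ spaces are all covered. Let $[\PSnu]$ be the
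Patterson--Sullivan measure class on $\bG$ (see \S\ref{sub:PS}), and let $\dbG$
be the complement of the diagonal in $\bG\times\bG$. The main result is
\cite[Theorem~1.4]{BF}.

\begin{theorem}[Double Ergodicity]\label{T:double}\hfill{}\\
The group $\Gamma$ acts ergodically on $(\dbG,[\PSnu\times\PSnu])$, and hence on
$(\bG,[\PSnu])$. Up to a scalar, there is exactly one $\Gamma$-invariant Radon
measure $\BMSm$ in the class $[\PSnu\times\PSnu]$, and it is infinite. The scalar
is fixed by the normalization of \S\ref{sub:norm}.
\end{theorem}

The same method gives the stronger \cite[Theorem~1.6]{BF}, in a form that holds
on almost every fiber. For $A\subset\bG\times\bG$ write
$A_\xi:=\setdef{\eta}{(\xi,\eta)\in A}$. The terminology is recalled in
\S\ref{sub:notions}.

\begin{theorem}[Metric Ergodicity]\label{T:metric}\hfill{}\\
Let $\nu$ be a probability measure in $[\PSnu]$. Every Borel set
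$A\subset\bG\times\bG$ with $\nu\times\nu(A)>0$ satisfies
\begin{equation}\label{e:SAT}
	\sup_{g\in\Gamma}\nu\big((gA)_\xi\big)=1
	\qquad\text{for $\nu$-a.e. }\xi\in\bG.
\end{equation}
Both projections $\bG\times\bG\to\bG$ are relatively (SAT) and relatively
metrically ergodic, and the action on $(\bG\times\bG,\nu\times\nu)$ is metrically
ergodic.
\end{theorem}

\begin{cor}[Weak Mixing]\label{C:WM}\hfill{}\\
If $\Gamma$ acts ergodically on a standard probability space $(\Omega,\omega)$,
preserving $\omega$, then it acts ergodically on
$(\dbG\times\Omega,\BMSm\times\omega)$.
\end{cor}

The idea is as follows. For a Patterson--Sullivan measure $\nu$, the average of
the translates $g\nu$ over $g\in B_n$ is comparable to $\nu$. Most of these
translates are close to point masses, and it follows that for any fixed Borel
set $E$ most of the numbers $g\nu(E)$ are close to $0$ or $1$. If $A$ is
invariant and $u(\xi)=\nu(A_\xi)$, then $u(g^{-1}\xi)=g\nu(A_\xi)$. Since $B_n$ is
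symmetric, $g^{-1}\xi$ is again distributed like $\nu$, up to a bounded factor.
So $u$ takes only the values $0$ and $1$, and ergodicity follows.

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:av} proves the two
facts about averages just mentioned. Theorem~\ref{T:double} is proved in
Section~\ref{sec:double}; its ergodicity statement is complete at the end of
\S\ref{sub:erg}. Theorem~\ref{T:metric} and Corollary~\ref{C:WM} are proved in
Section~\ref{sec:strong}.

\subsection*{Some remarks}
There are two proofs of double ergodicity in \cite{BF}. Both begin by
constructing a measurable flow with a finite invariant measure. One continues
with Lebesgue differentiation and Poincar\'e recurrence, the other with
Birkhoff's theorem and the Hopf argument. The proof in Garncarek's appendix
\cite{Ga}, and the extensions in \cite[\S4]{CDST} and \cite{BCZZ}, also pass
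through a flow. Here the invariant measure is constructed only after ergodicity
is known, and the space $\dbG\times\bbR$ appears only because the normalization
of \cite{BF} is defined in terms of it. We do not treat the pointwise ergodic
theorems of \cite{BF} or its other results on the flow.

Our model is the theory of Poisson boundaries, where double ergodicity is due to
Kaimanovich \cite{Ka} and relative (SAT) to Bader and Furman \cite{BF14}. The
closest argument is Bj\"orklund's proof of a version of Kaimanovich's theorem
\cite[\S2]{Bj}, which also integrates an invariant function over one variable
and then uses stationarity. Connell and Muchnik \cite{CM} construct random walks
for which quasiconformal measures are stationary, but double ergodicity also
requires control of the reflected walk. The point of the present paper is that
no random walk is needed: stationarity up to a bounded factor is enough, and the
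uniform measures on balls, which are symmetric, provide it.

Lemma~\ref{L:av} is a variant of the bounds on averages of square roots of
Poisson kernels in \cite{BM} and \cite{Ga}, and is proved by a similar count
along a ray. The construction and normalization of $\BMSm$, which go back to
Sullivan \cite{Su}, follow \cite{BF}. So does the passage from relative (SAT) to
metric ergodicity and weak mixing. We include proofs of all of these.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notions of Ergodicity}\label{sub:notions}\hfill{}\\
We write $g\nu(E)=\nu(g^{-1}E)$. As $\Gamma$ is countable, invariance and
equivariance relations that hold almost everywhere may be assumed to hold
everywhere on an invariant conull Borel set, and we tacitly restrict to such a
set.

\begin{defn}
Let $\nu$ be a quasi-invariant probability measure on $\bG$, and let
$\pr:\bG\times\bG\to\bG$ be the first projection.
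\begin{itemize}
\item The diagonal action is \textbf{metrically ergodic} if every measurable
equivariant map from $\bG\times\bG$ to a separable metric space with an isometric
$\Gamma$-action is a.e.\ constant.
\item The map $\pr$ is \textbf{relatively metrically ergodic} if the following
holds. Let $\{(S_\xi,d_\xi)\}_{\xi\in\bG}$ be a Borel family of separable metric
spaces on which $\Gamma$ acts by isometries $g:S_\xi\to S_{g\xi}$. Then every
measurable equivariant map $F$ with $F(\xi,\eta)\in S_\xi$ agrees a.e.\ with a
function of $\xi$ alone.
\item The map $\pr$ is \textbf{relatively (SAT)} if for every Borel set $A$ with
$\nu\times\nu(A)>0$ and every $\epsilon>0$ there are $g\in\Gamma$ and a set
$Y\subset\pr(A)\cap g^{-1}\pr(A)$ of positive measure such that
$\nu(g(A_\xi))>1-\epsilon$ for all $\xi\in Y$.
\end{itemize}
\end{defn}

The flip $(\xi,\eta)\mapsto(\eta,\xi)$ commutes with $\Gamma$, so whatever we prove
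for the first projection holds for the second.

\begin{remark}
This form of relative (SAT) is the one established in \cite[\S5]{BF} and in
\cite[Lemma~2.8]{BF14}. The inequality displayed in \cite[Definition~2.1]{BF}
should be read in this way. Taken literally it requires $A$ itself to have almost
full fibers, which fails for $A=\bG\times E$ with $\nu(E)=1/2$.
\end{remark}

\subsection{Gromov hyperbolic spaces}\hfill{}\\
The constants implicit in $O(1)$, and in the multiplicative estimates $\lesssim$
and $\asymp$, depend only on the data of Setup~\ref{setup} and on the measure
$\nu$ fixed below. The Gromov product
\[
	\Gp{x}{y}_z:=\tfrac12\big(d(x,z)+d(y,z)-d(x,y)\big)
\]
is extended to $x,y\in M\sqcup\bG$ by lower limits; other ways of passing to the
limit change it by $O(1)$. We omit the subscript when $z=o$, and write $g$ for
$go$ inside a Gromov product. Hyperbolicity says that
\begin{equation}\label{e:hyp}
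	\Gp{x}{z}\ge\min\big(\Gp{x}{y},\Gp{y}{z}\big)-O(1)
	\qquad(x,y,z\in M\sqcup\bG).
\end{equation}
The boundary is compact and metrizable, and $\Gp{\xi}{\eta}$ is bounded on compact
subsets of $\dbG$.

Given $\xi\in\bG$, take an almost-geodesic ray from $o$ to $\xi$ and, by
cocompactness, approximate its points at integer times by orbit points. This gives
$r_0,r_1,\ldots\in\Gamma$ with
\begin{equation}\label{e:ray}
	|r_k|=k+O(1),\qquad \Gp{r_k}{\xi}=k+O(1).
\end{equation}

\subsection{Patterson--Sullivan measures}\label{sub:PS}\hfill{}\\
By \cite{Coo} and \cite[Theorem~2.3]{BHM}, there is a quasi-invariant probability
measure $\nu$ on $\bG$ such that
\begin{equation}\label{e:PS}
	P_g(\xi):=\frac{\dd g\nu}{\dd\nu}(\xi)\asymp e^{\delta(2\Gp{g}{\xi}-|g|)}
	\qquad(g\in\Gamma,\ \text{a.e. }\xi),
\end{equation}
and all such measures are equivalent. Their class is, by definition, $[\PSnu]$. We
fix one such $\nu$. Nothing about it will be used beyond \eqref{e:PS}.

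By \eqref{e:ray} we have $P_{r_k}(\xi)\asymp e^{\delta k}$ for a.e.\ $\xi$. Since
$P_g(\xi)\,\nu(\{\xi\})=g\nu(\{\xi\})\le1$, the measure $\nu$ has no atoms. Thus
$\dbG$ is conull in $\bG\times\bG$.

\section{Averages over balls}\label{sec:av}

Write $\Av_{g\in B_n}$ for the arithmetic mean over the finite set $B_n$, and put
\[
	\nu_n:=\Av_{g\in B_n}g\nu.
\]

\begin{lemma}[Coarse stationarity]\label{L:av}\hfill{}\\
There is a constant $C$ such that $C^{-1}\nu\le\nu_n\le C\nu$ for all $n\ge0$.
\end{lemma}

\begin{proof}
It suffices to prove that
\begin{equation}\label{e:sum}
	\sum_{g\in B_n}P_g(\xi)\asymp e^{\delta n}\qquad\text{for a.e. }\xi,
\end{equation}
because integrating \eqref{e:sum} gives $\#B_n\asymp e^{\delta n}$. Fix $\xi$ at
which \eqref{e:PS} holds for all $g$, and take $(r_k)$ as in \eqref{e:ray}. One
term gives the lower bound: take $g=r_k\in B_n$ with $k=n-O(1)$, or the identity
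if $n$ is too small for this.

For the upper bound, write $g\in B_n$ as $g=r_kh$, where
$k=\lfloor\Gp{g}{\xi}\rfloor$. By \eqref{e:hyp} and \eqref{e:ray} we have
$k-O(1)\le\Gp{r_k}{g}\le|r_k|=k+O(1)$. Hence
\[
	|h|=|r_k|+|g|-2\Gp{r_k}{g}=|g|-k+O(1).
\]
It follows that $k\le n-|h|+O(1)$ and
$P_g(\xi)\asymp e^{\delta(2k-|g|)}\asymp e^{\delta(k-|h|)}$. The pair $(k,h)$
determines $g$, so
\[
	\sum_{g\in B_n}P_g(\xi)
	\lesssim\sum_{h\in\Gamma}\ \sum_{0\le k\le n-|h|+O(1)}e^{\delta(k-|h|)}
	\lesssim e^{\delta n}\sum_{h\in\Gamma}e^{-2\delta|h|}.
\]
The last series converges, since $2\delta$ exceeds the growth exponent $\delta$.
\end{proof}

\begin{lemma}[Zero-one law]\label{L:01}\hfill{}\\
For every Borel set $E\subset\bG$,
\[
	\lim_{n\to\infty}\ \Av_{g\in B_n}\ g\nu(E)\cdot g\nu(E^c)=0.
\]
\end{lemma}

\begin{proof}
Given $\epsilon>0$, choose compact sets $K\subset E$ and $L\subset E^c$ such that
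$N=\bG\setminus(K\cup L)$ has $\nu(N)<\epsilon$. Then
\[
	g\nu(E)\cdot g\nu(E^c)\le g\nu(K)\cdot g\nu(L)+g\nu(N).
\]
The average of the last term is $\nu_n(N)\le C\epsilon$, by Lemma~\ref{L:av}.

The Gromov product is bounded on $K\times L$. So by \eqref{e:hyp} there is $R$
such that, for each $g$, the inequality $\Gp{g}{\cdot}\le R$ holds on all of $K$ or
on all of $L$. By \eqref{e:PS},
\[
	g\nu(K)\cdot g\nu(L)\lesssim e^{\delta(2R-|g|)}.
\]
This tends to $0$ as $g$ leaves finite sets, and $\#B_n\to\infty$, so its average
over $B_n$ tends to $0$. The upper limit in question is therefore at most
$C\epsilon$.
\end{proof}

\section{Double Ergodicity via averaging}\label{sec:double}

\subsection{Ergodicity}\label{sub:erg}\hfill{}\\
Since $B_n=B_n^{-1}$, every bounded Borel function $\phi$ on $\bG$ satisfies
\begin{equation}\label{e:sym}
	\Av_{g\in B_n}\int\phi(g^{-1}\xi)\dd\nu(\xi)=\int\phi\dd\nu_n.
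\end{equation}
For a Borel set $A\subset\bG\times\bG$ put
\begin{equation}\label{e:ag}
	a_g(\xi):=g\nu(A_\xi)=\nu\big((g^{-1}A)_{g^{-1}\xi}\big).
\end{equation}
Lemma~\ref{L:01}, applied to each $A_\xi$, and bounded convergence give
\begin{equation}\label{e:key}
	\lim_{n\to\infty}\ \Av_{g\in B_n}\int a_g(1-a_g)\dd\nu=0.
\end{equation}

\begin{proof}[Proof of the ergodicity in Theorem~\ref{T:double}]\hfill{}\\
Let $A$ be invariant and put $u(\xi)=\nu(A_\xi)$. Then $a_g(\xi)=u(g^{-1}\xi)$. By
Lemma~\ref{L:av}, \eqref{e:sym} and \eqref{e:key},
\[
	\int u(1-u)\dd\nu\ \le\ C\int u(1-u)\dd\nu_n
	\ =\ C\Av_{g\in B_n}\int a_g(1-a_g)\dd\nu\ \longrightarrow\ 0.
\]
So almost every $A_\xi$ is null or conull, which means that $1_A$ is a.e.\ a
function of the first coordinate. By the flip it is also a.e.\ a function of the
second. Hence it is a.e.\ constant. Taking $A=E\times\bG$ gives ergodicity on
$\bG$.
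\end{proof}

\subsection{The Bowen--Margulis--Sullivan measure}\hfill{}\\
Let $m_0=e^{2\delta\Gp{\xi}{\eta}}\cdot(\nu\times\nu)$ on $\dbG$. The definition of
the Gromov product gives
\[
	\Gp{g^{-1}\xi}{g^{-1}\eta}=\Gp{\xi}{\eta}_{go}
	=\Gp{\xi}{\eta}-\Gp{g}{\xi}-\Gp{g}{\eta}+|g|+O(1).
\]
By \eqref{e:PS}, the density of $gm_0$ with respect to $\nu\times\nu$ is therefore
\[
	e^{2\delta\Gp{g^{-1}\xi}{g^{-1}\eta}}P_g(\xi)P_g(\eta)
	\asymp e^{2\delta\Gp{\xi}{\eta}},
\]
uniformly in $g$. Let $m=\sup_g gm_0$ be the measure whose density is the supremum
of these densities. It is invariant, as $\Gamma$ permutes the measures $gm_0$. Since
$m\asymp m_0$, it is a Radon measure in the class of $\nu\times\nu$. Any other
invariant Radon measure in this class has an invariant density with respect to
$m$, and so is a multiple of $m$ by ergodicity.

Suppose $m$ were finite. Its projection $m'$ to $\bG$ would be a finite invariant
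measure equivalent to $\nu$. As $\nu$ has no atoms, there is $E$ with
$0<\nu(E)<1$. By Lemma~\ref{L:01}, one of $E$ and $E^c$ has translates of
arbitrarily small $\nu$-measure, hence of arbitrarily small $m'$-measure. By
invariance that set is $m'$-null, a contradiction. So $m$ is infinite.

\subsection{The normalization}\label{sub:norm}\hfill{}\\
It remains to check that the scalar can be chosen as in \cite{BF}. Nothing else
depends on this subsection. The cocycle
\[
	\tau(g,\xi,\eta):=\frac1{2\delta}\log\frac{P_{g^{-1}}(\eta)}{P_{g^{-1}}(\xi)}
	=\Gp{g^{-1}}{\eta}-\Gp{g^{-1}}{\xi}+O(1)
\]
defines an action $g(\xi,\eta,t)=(g\xi,g\eta,t+\tau(g,\xi,\eta))$ on
$\dbG\times\bbR$. It preserves $m\times\Leb$, where $\Leb$ is Lebesgue measure. The
normalization asks that a Borel set meeting almost every orbit exactly once have
measure $1$. Any two such sets differ by a piecewise translation, so they have the
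same measure, and this measure is positive. We need one of finite measure.

The set $Q_R=\setdef{(\xi,\eta,t)}{\Gp{\xi}{\eta}\le R,\ |t|\le R}$ has finite
measure. Fix $z=(\xi,\eta,t)$ and an almost-geodesic line $\ell$ from $\xi$ to
$\eta$. Put $b(x)=\Gp{x}{\eta}-\Gp{x}{\xi}$. This is a $2$-Lipschitz function on
$M$ with $b(\ell(s))-b(\ell(0))=s+O(1)$, and we shift the parameter so that
$b(\ell(s))=s+O(1)$. For $x=g^{-1}o$, the standard estimate
$\Gp{\xi}{\eta}_x=\dist(x,\ell)+O(1)$ in a hyperbolic space gives
\[
	\Gp{g\xi}{g\eta}=\dist(x,\ell)+O(1),\qquad
	t+\tau(g,\xi,\eta)=t+b(x)+O(1).
\]
By cocompactness we can choose $g$ with $d(x,\ell(-t))=O(1)$. Then $gz\in Q_R$, for
a constant $R$ independent of $z$. Conversely, $gz\in Q_R$ forces
$d(x,\ell(-t))\le4R+O(1)$, which by properness leaves finitely many $g$. So almost
every orbit meets $Q_R$ in a finite non-empty set. Selecting its least point, for
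a fixed Borel linear order on $Q_R$, gives the required subset of $Q_R$. We let
$\BMSm$ be the resulting normalized multiple of $m$. This completes the proof of
Theorem~\ref{T:double}.\qed

\section{Stronger Ergodicity}\label{sec:strong}

\begin{proof}[Proof of Theorem~\ref{T:metric}]\hfill{}\\
For a sequence of sets $E_j$, the condition $\nu(E_j)\to1$ depends only on the
class of the probability measure $\nu$. So we may take $\nu$ as in \eqref{e:PS}.

\medskip\noindent\emph{Proof of \eqref{e:SAT}.}
Put
\[
	u(\xi)=\sup_{g\in\Gamma}\nu\big((gA)_\xi\big),\qquad
	W_\epsilon=\{u>1-\epsilon\},\qquad W=\{u=1\}.
\]
By \eqref{e:ag} we have $a_g(\xi)\le u(g^{-1}\xi)$. Thus $1-a_g(\xi)\ge\epsilon$
unless $g^{-1}\xi\in W_\epsilon$, and in either case
\[
	a_g(\xi)\le 1_{W_\epsilon}(g^{-1}\xi)
	+\epsilon^{-1}a_g(\xi)\big(1-a_g(\xi)\big).
\]
Integrate in $\xi$ and average over $B_n$. By \eqref{e:sym} and \eqref{e:key},
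\[
	\int\nu_n(A_\xi)\dd\nu(\xi)\le\nu_n(W_\epsilon)+o(1)\qquad(n\to\infty).
\]
Lemma~\ref{L:av} now gives $\nu\times\nu(A)\le C^2\nu(W_\epsilon)$. Letting
$\epsilon\to0$, we get $\nu(W)>0$. The set $W$ is invariant, because
$(hgA)_{h\xi}=h\big((gA)_\xi\big)$ and $h^{-1}\nu\sim\nu$. By ergodicity on $\bG$ it is
conull.

\medskip\noindent\emph{Relative (SAT).}
Let $0<\epsilon<1$. The set $\setdef{\xi}{\nu(A_\xi)>0}$ has positive measure. By
\eqref{e:SAT} and countability of $\Gamma$, it has a subset $Y'$ of positive
measure on which $\nu((gA)_\xi)>1-\epsilon$ for one and the same $g$. For
$\xi\in Y=g^{-1}Y'$ we have $\nu(g(A_\xi))=\nu((gA)_{g\xi})>1-\epsilon$, and both
$\xi$ and $g\xi$ lie in $\pr(A)$.

\medskip\noindent\emph{Relative metric ergodicity.}
Let $F(\xi,\eta)\in S_\xi$ be measurable and equivariant. The function
\[
	D(\xi,\eta,\eta')=d_\xi\big(F(\xi,\eta),F(\xi,\eta')\big)
\]
is $\Gamma$-invariant. Fix $\epsilon>0$. Each $S_\xi$ is covered by countably many
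balls of diameter less than $\epsilon$, so $\{D<\epsilon\}$ has positive measure.
By Fubini's theorem there is $\eta_0$ for which
\[
	A=\setdef{(\xi,\eta)}{D(\xi,\eta,\eta_0)<\epsilon}
\]
has positive measure. We have $D(\xi,\eta,\eta')<2\epsilon$ whenever
$\eta,\eta'\in A_\xi$. By invariance the same holds whenever
$\eta,\eta'\in(gA)_\xi$ for some $g$. Hence for a.e.\ $\xi$, by \eqref{e:SAT},
\[
	\nu\times\nu\setdef{(\eta,\eta')}{D(\xi,\eta,\eta')<2\epsilon}
	\ge\sup_{g\in\Gamma}\nu\big((gA)_\xi\big)^2=1.
\]
As $\epsilon$ was arbitrary, $D=0$ a.e. By Fubini's theorem again, there is
$\eta_1$ with $F(\xi,\eta)=F(\xi,\eta_1)$ a.e.

\medskip\noindent\emph{Metric ergodicity.}
Let $F:\bG\times\bG\to S$ be measurable and equivariant, where $S$ is a separable
metric space with an isometric action. The preceding step, with $S_\xi=S$, applies
to both projections. So $F$ is a.e.\ a function of $\xi$ alone and also of $\eta$
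alone, and is a.e.\ constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:WM}]\hfill{}\\
Let $Z\subset\dbG\times\Omega$ be invariant. The map
$(\xi,\eta)\mapsto 1_Z(\xi,\eta,\cdot)$ is a measurable equivariant map to the
separable space $L^1(\Omega,\omega)$, on which $\Gamma$ acts isometrically. By
Theorem~\ref{T:metric} it is a.e.\ constant. Its value is then the indicator
function of an invariant subset of $\Omega$, which is null or conull.
\end{proof}

\end{document}
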